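\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\O{\mathcal{O}}
\def\Hom{{\rm Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}
\newenvironment{proofof}[1]{\noindent {\bf Proof of #1:}}{$\Box$ \vspace{2 ex}}

\title{On the rank of the $S_n$-closure of an extension of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Suppose that $A$ is a {\it ring of rank $n$} over $B$, by which we mean a commutative $B$-algebra that is locally free of rank $n$ as a module. The subject of this article is the size of the ``Galois closure'' $G(A/B)$ introduced by Bhargava and Satriano \cite{BS}.

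We recall their construction. Write $P_a(X)$ for the characteristic polynomial of multiplication by $a\in A$, and $a^{(i)}\in A^{\otimes n}$ for the tensor having $a$ in position $i$ and $1$ elsewhere. The {\it $S_n$-closure} $G(A/B)$ is the quotient of $A^{\otimes n}$ by the coefficients of all the polynomials
\[
P_a(X)-\prod_{i=1}^n\bigl(X-a^{(i)}\bigr),\qquad a\in A.
\]
It carries an action of $S_n$, and its formation commutes with base change \cite[Thm.~1]{BS}. It is locally free of rank $n!$ if $A$ is monogenic, if $A$ is \'etale, or if $n\leq3$ \cite[Thms.~3--5]{BS}. For a product $A=A_1\times\cdots\times A_k$ of algebras of dimensions $n_1,\ldots,n_k$ over a field $K$, \cite[Thm.~6]{BS} gives
\begin{equation}\label{product}
\frac{\dim_K G(A/K)}{n!}=\prod_{i=1}^k\frac{\dim_K G(A_i/K)}{n_i!}.
\end{equation}

Over a field, the dimension of $G(A/K)$ is largest when $A$ is the degenerate ring
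\[
R_n=K[x_1,\ldots,x_{n-1}]/(x_1,\ldots,x_{n-1})^2
\]
\cite[Thm.~8]{BS}. The main structure theorem of Bhargava and Satriano \cite[Thm.~27]{BS} decomposes $G(R_n/K)$ into Specht modules when $n!$ is invertible in $K$, and they ask \cite[Question~2]{BS} whether the composition factors remain the same in the other characteristics. Our first theorem answers this question affirmatively, and in fact applies to every base ring.

To state it, call a word $w=w_1\cdots w_n$ in the letters $0,1,\ldots,n-1$ {\it tight} if it has no weakly increasing subsequence longer than its number of zeros. Put $x_0=1$ and $x_w=x_{w_1}\otimes\cdots\otimes x_{w_n}$. For a partition $\mu=(\mu_1,\mu_2,\ldots)$, let $\mu^-=(\mu_2,\mu_3,\ldots)$, let $V_\mu$ be the Specht module over $\Z$, and let $s_\mu(m)$ be the number of semi-standard tableaux of shape $\mu$ with entries in $\{1,\ldots,m\}$.

\begin{theorem}\label{structure}
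Let $B$ be any ring, and let $R_n=B[x_1,\ldots,x_{n-1}]/(x_1,\ldots,x_{n-1})^2$. Then $G(R_n/B)$ is a free $B$-module, and the $x_w$ with $w$ tight form a basis. It has a filtration by $B[S_n]$-submodules whose successive quotients are the modules $\Hom_\Z(V_\mu,B)$, each partition $\mu$ of $n$ occurring $s_{\mu^-}(n-1)$ times.
\end{theorem}

Thus the maximal dimension $r_n=\dim_KG(R_n/K)$ does not depend on $K$. It is shown in \cite[Thm.~9]{BS} that $r_n>n!$ for $n\geq4$. We determine its rate of growth:

\begin{theorem}\label{growth}
As $n\to\infty$, we have $\;r_n=n^{\,n-\sqrt n}\,e^{o(\sqrt n)}$.
\end{theorem}

We next ask when the rank takes the expected value $n!$. Consider the following condition on a finite-dimensional algebra $A$ over a field $K$ with algebraic closure $\bar K$:
\begin{itemize}
\item[$(*)$] every local factor of $A\otimes_K\bar K$ is monogenic or has dimension $3$.
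\end{itemize}
By the results recalled above, $(*)$ implies that $\dim_KG(A/K)=n!$. We prove the converse for all specializations of \'etale algebras, in all characteristics:

\begin{theorem}\label{flat}
Let $B$ be an integral domain, and let $A$ be a ring of rank $n$ over $B$ whose generic fiber is \'etale. For any homomorphism from $B$ to a field $K$, we have
\[
\dim_KG((A\otimes_BK)/K)\geq n!,
\]
with equality if and only if $A\otimes_BK$ satisfies $(*)$. In particular, $G(A/B)$ is locally free if and only if all fibers of $A$ satisfy $(*)$.
\end{theorem}

The inequality here is just semi-continuity, as in \cite[\S13]{BS}; the content of the theorem is the case of equality. It says that the sufficient conditions of \cite[Thms.~3--6]{BS}, taken together, are also necessary. Over $\Z$, it tells us exactly when the $S_n$-closure has torsion:

\begin{corollary}\label{orders}
Let $A$ be an order in a number field, and let $p$ be a prime. Then $G(A/\Z)$ has nonzero $p$-torsion if and only if $A/pA$ has a local factor of length at least $4$ whose maximal ideal is not principal.
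\end{corollary}

For instance, the $S_4$-closure of $\Z[\sqrt2,\sqrt3]$ has $2$-torsion.

Finally, Bhargava and Satriano ask whether $\dim_KG(A/K)\geq n!$ for {\it every} algebra of dimension $n$ \cite[Question~3]{BS}. They prove this for $n\leq7$ in characteristic other than $2$ and $3$, where all algebras are specializations of \'etale ones. We do not settle the question in general. We do obtain a bound which holds for all algebras and misses $n!$ only by an exponential factor, and we give a positive answer for large classes of algebras that semi-continuity alone cannot reach. Let $\mathfrak B_{n,K}$ denote Poonen's moduli space of $n$-dimensional algebras with a basis; its dimension is at least $\frac2{27}n^3-O(n^2)$ \cite{Poonen}.

\begin{theorem}\label{lower}
Let $A$ be an algebra of dimension $n$ over an algebraically closed field $K$.
\begin{itemize}
\item[{\rm (a)}] We always have $\dim_KG(A/K)\geq(e/4)^n\,n!$.
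\end{itemize}
Moreover, there is an absolute constant $n_0$ such that the following hold for $n\geq n_0$.
\begin{itemize}
\item[{\rm (b)}] If $(A,\m)$ is local, and either $\dim\m/\m^2\geq2n/5$ or the socle of $A$ has dimension at least $n/2$, then $\dim_KG(A/K)\geq(1.04)^n\,n!$. This applies in particular whenever $\m^3=0$.
\item[{\rm (c)}] The locus in $\mathfrak B_{n,K}$ on which $\dim_KG(A/K)\leq n!$ has dimension at most $n^3/15$.
\end{itemize}
\end{theorem}

Since $\frac1{15}<\frac2{27}$, the answer is ``yes'' on all the largest components of the moduli space. In low rank, we can pass the first algebras that are not specializations of \'etale ones:

\begin{theorem}\label{small}
Let $A$ be an algebra of dimension $n$ over a field $K$. Suppose that $n\leq8$ and ${\rm char}\,K\neq2,3$, or that $n\leq10$ and ${\rm char}\,K=0$. Then $\dim_KG(A/K)\geq n!$, with equality if and only if $A$ satisfies $(*)$.
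\end{theorem}

Theorem~\ref{small} uses the classification of components of Hilbert schemes in \cite{CEVV} and, for $n=9,10$, in the preprint \cite{GKS}.

We close by describing related work. Satriano and Staal \cite{SS} extended \cite[Thm.~27]{BS} to arbitrary tensor powers, still in characteristic $0$. Questions 4 and 5 of \cite{BS} were answered by Gioia \cite{Gioia} and Biesel \cite{Biesel}. Our proof of Theorem~\ref{structure} rests on the straightening law of Doubilet, Rota, and Stein \cite{DRS}; bases defined by conditions on monotone subsequences are known for various quotients of the group ring of $S_n$ \cite{RSS,Donkin,Grinberg}, and our spanning argument is of the same kind. The view of $G(A/K)$ as a module of coinvariants for the symmetric tensors goes back to Ferrand \cite{Ferrand}, and the same coinvariants occur in the Weyl modules of Feigin and Loktev \cite{FL}. The determinants in Lemma~\ref{realize}(a) are those of Garsia and Haiman \cite{GH}. Ercan \cite{Ercan} has shown that in three or more variables the space generated by such a determinant can be exponentially smaller than $n!$, so other sources of lower bounds are needed.

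\section{The case of local algebras}\label{localsec}

In this section, $K$ is algebraically closed, and $A$ is a finite-dimensional local $K$-algebra with maximal ideal $\m$ and residue map $\epsilon:A\to K$. We describe the dual of $G(A/K)$, and construct a large supply of elements in it.

\subsection{Invariant forms}

For $N\geq1$ and $a\in A$, let $\sigma_j(a)\in A^{\otimes N}$ be the $j$-th elementary symmetric function of $a^{(1)},\ldots,a^{(N)}$. As in \cite{SS}, it is useful to let $N$ vary independently of $\dim A$. We put
\[
W_N(A)=A^{\otimes N}/\bigl(\sigma_j(a)\,:\,a\in\m,\;1\leq j\leq N\bigr).
\]
If $\dim A=n$, then $P_{c+a}(X)=(X-c)^n$ for $c\in K$ and $a\in\m$, and so $G(A/K)=W_n(A)$. If $A'$ is a quotient of $A$, then $W_N(A')$ is a quotient of $W_N(A)$.

Since $(1+ca)^{\otimes N}-1=\sum_{j\geq1}c^j\sigma_j(a)$ and $K$ is infinite, the ideal defining $W_N(A)$ is also generated by the elements $u^{\otimes N}-1$ with $u\in1+\m$. Hence the dual of $W_N(A)$ is the space of multilinear forms $\Phi:A^N\to K$ such that
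\[
\Phi(ua_1,\ldots,ua_N)=\Phi(a_1,\ldots,a_N)\qquad\mbox{for all }u\in1+\m.
\]
We call these {\it invariant $N$-forms}. We will often describe a multilinear form by its values at $(1+y_1,\ldots,1+y_N)$, where $y_l\in\m$. Every function of $y_1,\ldots,y_N$ that is affine in each variable comes from a unique multilinear form. The form is invariant precisely when, for every $z\in\m$, the function is unchanged by the substitution
\begin{equation}\label{subst}
y_l\;\mapsto\; y_l'=(1+z)y_l+z\qquad(1\leq l\leq N).
\end{equation}

Let $\omega=\Hom_K(A,K)$, made into an $A$-module by $(a\varphi)(b)=\varphi(ab)$. Its socle is $K\epsilon$. Let $F_j\subset\omega$ be the submodule of linear forms vanishing on $\m^{j+1}$, and let $h_j=\dim\m^j/\m^{j+1}=\dim F_j/F_{j-1}$. The sequence $(h_0,h_1,\ldots)$ is the {\it Hilbert function} of $A$.

\subsection{Preliminaries on tableaux}\label{tableaux}

Let $\varphi_0,\ldots,\varphi_m$ be the coordinate functions on $\Z^{m+1}$. Suppose that $S$ is a semi-standard tableau with entries in $\{0,\ldots,m\}$, and $T$ is a standard tableau of the same shape $\mu$, a partition of $N$. Their {\it bideterminant} is the $N$-linear form
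\[
[S|T](a_1,\ldots,a_N)=\prod_{\rm columns}\det\bigl(\varphi_{p_i}(a_{q_j})\bigr)_{0\leq i,j\leq k},
\]
where $p_0,\ldots,p_k$ and $q_0,\ldots,q_k$ are the entries of corresponding columns of $S$ and $T$. We use the multilinear case of the standard basis theorem; see \cite{DRS}, \cite{DEP}, and \cite[\S III.1]{ABW}.

\begin{theorem}\label{sbt}
Fix the content of $S$, that is, the number of times each entry occurs. The $[S|T]$ form a $\Z$-basis of the $N$-linear forms of that multidegree. Those of shape lexicographically at most $\mu$ span an $S_N$-submodule. Modulo those of smaller shape, this submodule is a direct sum of copies of $V_\mu$, one for each $S$ of shape $\mu$.
\end{theorem}

We write $f^\mu$ for the number of standard tableaux of shape $\mu$, which is the rank of $V_\mu$.

\subsection{A family of invariant forms}

\begin{proposition}\label{family}
For a partition $\mu$ of $N$, let $\kappa_\mu$ be the number of semi-standard tableaux of shape $\mu^-$ with entries in $\{1,\ldots,h_1+h_2\}$ in which at most $\mu_1-\mu_2$ entries exceed $h_1$. Then
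\[
\dim_KW_N(A)\;\geq\;\sum_\mu f^\mu\kappa_\mu.
\]
\end{proposition}

\begin{proof}
Choose a basis $\varphi_0=\epsilon,\varphi_1,\ldots,\varphi_{h_1+h_2}$ of $F_2$ such that $\varphi_p\in F_1$ for $p\leq h_1$, and $\varphi_p(1)=0$ for $p>0$. Take one of the tableaux counted by $\kappa_\mu$, and place a row of $\mu_1$ zeros on top of it. This gives a semi-standard tableau $S$ of shape $\mu$. Let $T$ be any standard tableau of shape $\mu$. At $(1+y_1,\ldots,1+y_N)$, a column of length $k+1$ contributes to $[S|T]$ the factor
\begin{equation}\label{column}
\det\bigl(\varphi_{p_i}(y_{q_j}-y_{q_0})\bigr)_{1\leq i,j\leq k}.
\end{equation}
Thus $[S|T]$ is a homogeneous polynomial in the $y_l$. It does not involve the $\mu_1-\mu_2$ variables whose indices lie in the columns of $T$ of length one.

Assign a different one of these unused variables $y_l$ to each box of $S$ whose entry $p_i$ exceeds $h_1$. In the row of (\ref{column}) belonging to that box, replace $\varphi_{p_i}(y_{q_j}-y_{q_0})$ by
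\[
\varphi_{p_i}\bigl((y_{q_j}-y_{q_0})(1-y_l)\bigr).
\]
Let $\Phi_{S,T}$ be the product of the modified determinants. Each of these can be written as a determinant of size $k+1$ whose first row consists of $1$'s, in which $y_{q_j}$ occurs only in column $j$ and each $y_l$ occurs only in one row. So $\Phi_{S,T}$ is affine in each variable.

Under (\ref{subst}), the difference $y_{q_j}-y_{q_0}$ is multiplied by $1+z$, and $(1+z)(1-y_l')\equiv1-y_l$ modulo $\m^2$. Hence $y_{q_j}-y_{q_0}$ is unchanged modulo $\m^2$, and $(y_{q_j}-y_{q_0})(1-y_l)$ is unchanged modulo $\m^3$. Every entry of every determinant is therefore unchanged, and $\Phi_{S,T}$ is invariant. Finally, the homogeneous part of $\Phi_{S,T}$ of lowest degree is $[S|T]$. These parts are linearly independent by Theorem~\ref{sbt}, and hence so are the $\Phi_{S,T}$.
\end{proof}

\section{The rings $R_n$ over an arbitrary base}\label{structuresec}

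We now prove Theorem~\ref{structure}. By base change, it is enough to work over $\Z$. For later use, we treat any number of variables and of tensor factors. Let $R=\Z[x_1,\ldots,x_m]/(x_1,\ldots,x_m)^2$, and let $W=W_N(R)$ be the quotient of $R^{\otimes N}$ by the $\sigma_j(x_i)$ with $i,j\geq1$. If $t_1,\ldots,t_m$ are indeterminates and $y=\sum t_ix_i$, then $1+y=\prod(1+t_ix_i)$, and so
\begin{equation}\label{generating}
\prod_{l=1}^N\bigl(1+y^{(l)}\bigr)=1\qquad\mbox{in }W[t_1,\ldots,t_m].
\end{equation}
It follows that $W\otimes K=W_N(R\otimes K)$ for any algebraically closed field $K$, and that $W=G(R_n/\Z)$ when $N=n$ and $m=n-1$.

\subsection{A basis of tight words}

We define $x_w$ and tightness for words of length $N$ in the letters $0,\ldots,m$ as in the introduction, and we let $z(w)$ denote the number of zeros in $w$.

\begin{lemma}\label{exchange}
Let $w$ be a word, and let $L\subset\{1,\ldots,N\}$ be a set of more than $z(w)$ positions. Then $\sum x_{w'}=0$ in $W$, where $w'$ runs over the distinct words obtained from $w$ by permuting the letters in the positions $L$.
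\end{lemma}

\begin{proof}
Let $v=\prod_{l\notin L}x_{w_l}^{(l)}$, and let $c$ be the number of zeros of $w$ outside $L$. Since $(1+y)(1-y)=1$, equation (\ref{generating}) gives
\[
v\prod_{l\in L}\bigl(1+y^{(l)}\bigr)=v\prod_{l\notin L}\bigl(1-y^{(l)}\bigr).
\]
We have $vy^{(l)}=0$ if $l\notin L$ and $w_l\neq0$, so the right side has degree at most $c$ in the $t_i$. The sum in the lemma is the coefficient on the left side of the product of the $t_{w_l}$ with $l\in L$ and $w_l\neq0$. This monomial has degree $|L|-(z(w)-c)>c$.
\end{proof}

\begin{proposition}\label{basis}
The $x_w$ with $w$ tight form a $\Z$-basis of $W$, and $W$ has rank $\sum_\mu f^\mu s_{\mu^-}(m)$, where $\mu$ runs over the partitions of $N$.
\end{proposition}

\begin{proof}
If $w$ is not tight, let $L$ be the set of positions of a weakly increasing subsequence of length greater than $z(w)$. Then $w$ is lexicographically first among the words $w'$ of Lemma~\ref{exchange}. So $x_w$ is an integer combination of elements $x_{w'}$ with $w'$ later than $w$. By descending induction, the tight words span $W$.

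The Robinson--Schensted correspondence matches words $w$ with pairs $(S,T)$ of a common shape $\mu$, where $S$ is semi-standard with the same content as $w$, and $T$ is standard. Moreover, $\mu_1$ is the length of the longest weakly increasing subsequence of $w$ \cite[Ch.~7]{Stanley}. All zeros of $S$ lie in its first row, so $w$ is tight if and only if that row consists entirely of zeros. The number of tight words is therefore $\sum f^\mu s_{\mu^-}(m)$. By Proposition~\ref{family}, applied to $R\otimes\bar\Q$, the rank of $W$ is at least this number. Hence the spanning set is a basis.
\end{proof}

\subsection{The action of $S_n$}

\begin{proofof}{Theorem \ref{structure}}
It remains to construct the filtration. Let $\Lambda$ be the $\Z$-span of those $[S|T]$ for which the first row of $S$ consists of zeros. These forms are invariant, by the proof of Proposition~\ref{family} with $h_2=0$, so $\Lambda\subset\Hom(W,\Z)$. The two lattices have the same rank by Proposition~\ref{basis}. Since $\Lambda$ is spanned by part of a basis of the lattice of all multilinear forms, we conclude that $\Lambda=\Hom(W,\Z)$.

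Now fix a content having $z$ zeros. Every semi-standard tableau of this content has $\mu_1\geq z$, and its first row consists of zeros exactly when $\mu_1=z$. So the part of $\Lambda$ of this content is one of the submodules in Theorem~\ref{sbt}. Summing over contents, we see that $\Lambda$ has a filtration whose quotients are Specht modules, with $V_\mu$ occurring $s_{\mu^-}(m)$ times. All these modules are free over $\Z$. Applying $\Hom_\Z(-,B)$, with $N=n$ and $m=n-1$, gives the theorem.
\end{proofof}

In \cite{BS}, the multiplicity of $V_\mu$ is written as $\sum m_\lambda K_{\mu\lambda}$, summed over the partitions $\lambda$ dominated by $\mu$ with $\lambda_1=\mu_1$. Here $K_{\mu\lambda}$ is a Kostka number, and $m_\lambda$ is the number of distinct rearrangements of $(\lambda_2,\ldots,\lambda_n)$. Since $K_{\mu\lambda}=K_{\mu^-\lambda^-}$ for such $\lambda$, sorting tableaux by content shows that this sum equals $s_{\mu^-}(n-1)$. A representation of $S_n$ over a field has the same composition factors as its dual, so Theorem~\ref{structure} does answer \cite[Question~2]{BS}.

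\subsection{Examples}

For $n=3$, the tight words are $000$, $010$, $100$, $020$, $200$, and $210$. The word $120$ is not tight, and Lemma~\ref{exchange} with $L=\{1,2\}$ gives $x_{120}=-x_{210}$. For $n=4$, the Specht modules of shapes $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, and $(1,1,1,1)$ have ranks $1,3,2,3,1$ and multiplicities $1,3,6,3,1$. We recover the rank $32$ found in \cite[\S9]{BS}.

\section{The growth of the maximal rank}

In this section we prove Theorem~\ref{growth}, starting from the formula $r_n=\sum_\mu f^\mu s_{\mu^-}(n-1)$. Let ${\bf P}(\mu)=(f^\mu)^2/n!$ be the Plancherel measure on partitions of $n$, and let $\mu_1'$ be the length of the first column of $\mu$. We use three known facts.
\begin{itemize}
\item[(i)] We have $\log{\bf P}\bigl(\mu_1\leq2\sqrt n-n^{1/2-\eta}\bigr)\sim-n^{1-3\eta}/12$ for fixed $0<\eta<1/3$ \cite{LMR}.
\item[(ii)] With probability tending to $1$, both $\mu_1$ and $\mu_1'$ are within $n^{1/3}$ of $2\sqrt n$ \cite{BDJ}.
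\item[(iii)] After scaling by $1/\sqrt n$, the boundary of the diagram of $\mu$ converges uniformly, in probability, to the curve
\[
x-y=u,\qquad x+y=\tfrac2\pi\bigl(u\arcsin(u/2)+\sqrt{4-u^2}\bigr),\qquad|u|\leq2,
\]
continued along the two axes \cite{LS,VK}.
\end{itemize}

For the box $b$ in row $i$ and column $j$, put $c(b)=j-i$. By the hook formula and the hook-content formula \cite[\S7.21]{Stanley},
\[
{\bf p}(\mu):=\frac{f^\mu s_\mu(n)}{n^n}={\bf P}(\mu)\prod_{b\in\mu}\Bigl(1+\frac{c(b)}n\Bigr).
\]
This is again a probability measure, by the Robinson--Schensted correspondence. Write $k=\mu_1$, and let $H(\mu)$ be the product of the hook lengths in the first row of $\mu$. The same two formulas give
\begin{equation}\label{ratios}
\frac{s_{\mu^-}(n-1)}{s_\mu(n)}=\frac{H(\mu)}{n(n+1)\cdots(n+k-1)},\qquad
\frac{f^\mu}{f^{\mu^-}}=\frac{n(n-1)\cdots(n-k+1)}{H(\mu)}.
\end{equation}

\begin{proofof}{Theorem \ref{growth}}
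We begin with the upper bound. The product of the two ratios in (\ref{ratios}) is at most $1$, so
\[
\bigl(f^\mu s_{\mu^-}(n-1)\bigr)^2\leq n^n\,{\bf p}(\mu)\cdot f^{\mu^-}s_{\mu^-}(n-1).
\]
The sum of $f^\nu s_\nu(n-1)$ over all partitions $\nu$ of $n-k$ is $(n-1)^{n-k}$. The Cauchy--Schwarz inequality therefore yields
\[
r_n\leq\sum_{k=1}^nn^{n-k/2}\;{\bf p}(\mu_1=k)^{1/2}.
\]
Let $k_0=2\sqrt n-n^{2/5}$. The terms with $k>k_0$ contribute at most $n^{n+1-k_0/2}=n^{n-\sqrt n}e^{o(\sqrt n)}$. Since ${\bf p}(\mu)\leq e^{\mu_1}{\bf P}(\mu)$, fact (i) with $\eta=1/10$ shows that ${\bf p}(\mu_1\leq k_0)\leq\exp(-n^{7/10}/13)$ for large $n$. So the remaining terms are negligible.

For the lower bound, (\ref{ratios}) gives
\begin{equation}\label{average}
r_n=n^n\sum_\mu{\bf P}(\mu)\,\frac{H(\mu)}{n(n+1)\cdots(n+k-1)}\prod_{b\in\mu}\Bigl(1+\frac{c(b)}n\Bigr).
\end{equation}
Restrict the sum to a set of partitions of probability at least $1/2$ on which (ii) holds and the distance to the curve in (iii) is $o(1)$. On this set $c(b)=O(\sqrt n)$, and $\sum c(b)=o(n^{3/2})$ because the curve is symmetric in $x$ and $y$. So the last product in (\ref{average}) is $e^{o(\sqrt n)}$. The denominator is $n^ke^{O(1)}$.

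Write the curve as $y=y(x)$ for $0\leq x\leq2$. The hook length of the $j$-th box of the first row is $\sqrt n\,(2-x+y(x)+o(1))$, where $x=j/\sqrt n$, uniformly for $x$ in compact subsets of $(0,2)$. Near the endpoints we use the lower bound $k-j+1$ for this hook length; the resulting singularity is logarithmic, hence integrable. We obtain
\[
\log H(\mu)\geq\tfrac k2\log n+\bigl(I-o(1)\bigr)\sqrt n,\qquad I=\int_0^2\log\bigl(2-x+y(x)\bigr)\,dx.
\]
Passing to the parameter $u$, integrating by parts, and putting $u=2\cos\theta$, we find
\[
I=\int_{-2}^2\log(2-u)\Bigl(\frac12+\frac{\arcsin(u/2)}\pi\Bigr)du
=\frac1\pi\int_0^\pi(2-2\cos\theta)\bigl(\log(2-2\cos\theta)-1\bigr)\,d\theta.
\]
The expansion $\log(2-2\cos\theta)=-2\sum_{j\geq1}\cos(j\theta)/j$ shows that $I=2-2=0$. Since $k=2\sqrt n+O(n^{1/3})$, it follows from (\ref{average}) that $r_n\geq n^{n-\sqrt n}e^{-o(\sqrt n)}$.
\end{proofof}

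\section{When is the rank equal to $n!$\,?}\label{flatsec}

Our goal here is Theorem~\ref{flat}. The idea is to look only at the first two tensor factors. If $A=K^n$, then $G(A/K)$ is the ring of functions on $S_n$ \cite[\S3]{BS}, and the image of $A\otimes A$ consists of the functions of $\pi\in S_n$ that depend only on $\pi(1)$ and $\pi(2)$. This image has dimension $n(n-1)$. In a family whose $S_n$-closure is locally free, the dimension of the image cannot go up under specialization. The theorem will thus follow from the next result, which requires no assumption on the deformations of $A$.

\begin{theorem}\label{twofactors}
Let $A$ be a local algebra of dimension $n\geq4$ over an algebraically closed field $K$. If $A$ is not monogenic, then the kernel of the map
\[
A\otimes A\to G(A/K),\qquad a\otimes b\mapsto a^{(1)}b^{(2)},
\]
has dimension less than $n$.
\end{theorem}

Until the end of \S\ref{kernelsec}, we keep the hypotheses of Theorem~\ref{twofactors} and the notation of Section~\ref{localsec}. In particular, $h_1\geq2$.

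\subsection{Linear forms that extend to invariant forms}

\begin{definition}{\em
For $N\geq1$, let $\omega_N\subset\omega$ be the space of linear forms $a\mapsto\Phi(a,1,\ldots,1)$, where $\Phi$ is an invariant $N$-form.}
\end{definition}

If $\Phi$ is invariant, then so is $\Phi(b_1a_1,\ldots,b_Na_N)$ for any fixed $b_i\in A$. Hence $\omega_N$ is a submodule of $\omega$, and it contains all the forms $a\mapsto\Phi(a,b_2,\ldots,b_N)$. We have $\omega_1=K\epsilon$, and multiplying $\Phi$ by $\epsilon(a_{N+1})$ shows that $\omega_N\subset\omega_{N+1}$.

\begin{lemma}\label{realize}
\begin{itemize}
\item[{\rm (a)}] Every submodule of $\omega$ of dimension $N$ lies in $\omega_N$. In particular, $F_1\subset\omega_2$.
\item[{\rm (b)}] For $j\geq2$, we have $F_j\subset\omega_{2j-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\varphi_1,\ldots,\varphi_N$ be any basis of the submodule. Since $1+\m$ acts on the submodule by unipotent transformations, $\Phi=\det(\varphi_i(a_j))$ is invariant. Choose $b_j\in A$ with $\varphi_i(b_j)=\delta_{ij}$. Then $\Phi(a,b_2,\ldots,b_N)=\varphi_1(a)$. For the last assertion, note that $K\varphi+K\epsilon$ is a submodule whenever $\varphi\in F_1$.

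(b) Put $k=j-1$ and $v=2k-1$. Let $L_i$ be the span over $\Z$ of the squarefree monomials of degree $i$ in $v$ variables $y_l$, and let $\partial=\sum\partial/\partial y_l$. We claim that there are $g_i\in L_i$, for $0\leq i\leq k$, such that $g_0=1$ and $\partial g_i=-ig_{i-1}$. Note that these conditions imply
\begin{equation}\label{divided}
\frac{\partial^rg_i}{r!}=(-1)^r\binom ir g_{i-r}\qquad(1\leq r\leq i).
\end{equation}
Suppose that $g_0,\ldots,g_{i-1}$ have been found. As $v\geq2i-1$, the map $\partial:L_i\otimes\Q\to L_{i-1}\otimes\Q$ is onto; this is the familiar fact that inclusion matrices of subsets have full rank (see, e.g., \cite{Wilson}). So the equations (\ref{divided}), whose right sides are integral, have a rational solution $g_i$. Now the map
\[
L_i\to\bigoplus_{r=1}^iL_{i-r},\qquad g\mapsto(\partial^rg/r!)_r,
\]
is the transpose of the presentation matrix of the degree $i$ part of $W_v(\Z[x]/x^2)$. That module is free by Proposition~\ref{basis}, so all nonzero elementary divisors of the map are $1$. Hence there is also an integral solution, proving the claim. (The claim is a case of the existence theorem for signed designs of Graver--Jurkat \cite{GJ} and Wilson \cite{Wilson}.)

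Let $g=g_0+\cdots+g_k$. Regard $z$ as a further variable, and make the substitution (\ref{subst}). Taylor's formula and (\ref{divided}) give
\[
g(y')=\sum_{p=0}^kg_p(y)(1+z)^p\sum_{r=0}^{k-p}\binom{p+r}r(-z)^r.
\]
The inner sum agrees with $(1+z)^{-p-1}$ through degree $k-p$. So $(1+z)g(y')\equiv g(y)$ modulo terms of total degree greater than $k$, as polynomials over $\Z$. Now take $N=v+2=2j-1$ and $\varphi\in F_j$, and consider the function
\[
\varphi\bigl((y_1-y_2)\,g(y_3,\ldots,y_N)\bigr),\qquad y_l\in\m.
\]
It is affine in each variable. The substitution (\ref{subst}) changes the argument of $\varphi$ by an element of $\m^{k+2}=\m^{j+1}$, so the function defines an invariant $N$-form. Setting $y_2=\cdots=y_N=0$ shows that $\varphi-\varphi(1)\epsilon\in\omega_N$, and hence $\varphi\in\omega_N$.
\end{proof}

\begin{lemma}\label{nonunique}
If $2\leq c\leq n-2$, then $\omega$ has more than one submodule of dimension $c$. Consequently $\dim\omega_c>c$.
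\end{lemma}

\begin{proof}
Suppose not. Then $A$ has only one ideal $I$ of codimension $c$. Every ideal is a member of a composition series of $A$, and so is comparable with $I$. For $a\in\m\setminus I$, we therefore have $I\subsetneq Aa$, and so $I\subset\m a$. Such elements $a$ exist, so $I\subset\m^2$. We may thus divide $A$ by an ideal of codimension $2$ in $I$ without changing $h_1$, and assume that $I$ is the unique ideal of dimension $2$.

If the socle of $A$ is one-dimensional, then $A$ is Gorenstein, and taking annihilators shows that $A$ has only one ideal of codimension $2$. This contradicts $h_1\geq2$. Otherwise, the socle equals $I$. Fix a linear projection $\rho:A\to I$. For a nonzero linear form $\xi$ on $I$, the pairing $(a,b)\mapsto\xi(\rho(ab))$ is well defined on $\m/I$. It is nondegenerate, because $\m a\supset I$ for all $a\in\m\setminus I$. Its determinant is then a binary form in $\xi$, of degree $c-1\geq1$, with no nontrivial zero. This is impossible over an algebraically closed field.
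\end{proof}

\subsection{The kernel on two tensor factors}\label{kernelsec}

Let $Q$ be the dual of the kernel in Theorem~\ref{twofactors}. It is the quotient of $\omega\otimes\omega$ by the space of bilinear forms $\Phi(a,b,1,\ldots,1)$, where $\Phi$ is an invariant $n$-form. Write $\varphi\cdot\psi$ for the image of $\varphi\otimes\psi$ in $Q$. Multiplying an invariant $N$-form by an invariant $(n-N)$-form in the remaining variables, we see that
\begin{equation}\label{vanish}
\omega_N\cdot\omega_{n-N}=0\qquad(1\leq N\leq n-1).
\end{equation}
We also have
\begin{equation}\label{symmetric}
\varphi\cdot\psi=\psi\cdot\varphi,\qquad(a\varphi)\cdot\psi=\varphi\cdot(a\psi)\qquad(a\in A).
\end{equation}
Indeed, if $\varphi$ and $\psi$ are independent, complete them to a basis of $\omega$. Evaluating the last $n-2$ arguments of the resulting determinant on the dual basis shows that $\varphi\otimes\psi-\psi\otimes\varphi$ maps to zero in $Q$. The forms that map to zero are stable under the action of $A$ on the first factor, so $(a\varphi)\cdot\psi=(a\psi)\cdot\varphi$ as well.

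\begin{lemma}\label{twogen}
Suppose that $\omega$ has a submodule $F$ such that $F\cdot F=0$ and $\omega/F$ is generated by two elements. Then $\dim Q<n$.
\end{lemma}

\begin{proof}
First suppose that $\omega=A\varphi$ is cyclic, so that $Q=\varphi\cdot\omega$. Let $I$ be an ideal of codimension $2$. Then $I\varphi\subset\omega_{n-2}$ and $F_1\subset\omega_2$, so $\varphi\cdot(IF_1)=0$ by (\ref{vanish}) and (\ref{symmetric}). The elements of $\omega$ killed by $I$ form a plane, whereas $\dim F_1\geq3$. Hence $IF_1\neq0$, and $\dim Q<n$.

Now suppose that $\omega$ is not cyclic. Every element then lies in a submodule of dimension $n-1$, so $\omega_{n-1}=\omega$ and $\epsilon\cdot\omega=0$. By hypothesis and (\ref{symmetric}), we can write $Q=\varphi\cdot\omega+\psi\cdot\omega$. If $\varphi\in K\epsilon$, then $Q=\psi\cdot\omega$ is a quotient of $\omega/K\epsilon$, and we are done. Otherwise, the codimension $c$ of $A\varphi$ satisfies $1\leq c\leq n-2$.

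We may arrange that $c\geq2$. For if $c=1$, then $\omega$ has a minimal generating set of two elements, and $\m\omega$ has dimension $n-2$. By Lemma~\ref{nonunique}, there is a second submodule of dimension $n-2$. Take a new $\varphi$ in this submodule and outside $\m\omega$, and take a new $\psi$ such that $\varphi$ and $\psi$ generate $\omega$. Since $\epsilon\in\m\omega$, we now have $2\leq c\leq n-2$.

As $\varphi\in\omega_{n-c}$, we have $\varphi\cdot\omega_c=0$, so $\dim(\varphi\cdot\omega)<n-c$ by Lemma~\ref{nonunique}. By (\ref{symmetric}), multiplication by $\psi$ induces a surjection $\omega/A\varphi\to Q/(\varphi\cdot\omega)$. Therefore $\dim Q<(n-c)+c$.
\end{proof}

We will also need the following case of a theorem of Eakin and Sathaye \cite{ES}: in a local ring with infinite residue field,
\begin{equation}\label{es}
\mbox{if }\,h_j\leq j,\;\mbox{ then }\,\m^j=x\m^{j-1}\mbox{ for some }x\in\m.
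\end{equation}

\begin{proofof}{Theorem \ref{twofactors}}
We must show that $\dim Q<n$. If $n\leq5$, then $F_1\cdot F_1=0$ and $\dim\omega/F_1\leq2$, so Lemma~\ref{twogen} applies. Assume that $n\geq6$, and put $D=\lfloor n/2\rfloor+1\geq4$. By Lemma~\ref{realize}(b) and (\ref{vanish}),
\begin{equation}\label{degree}
F_i\cdot F_j=0\qquad\mbox{whenever }\,i,j\geq2\,\mbox{ and }\,i+j\leq D.
\end{equation}

Let $q\geq3$ be minimal such that $h_q\leq3$, and choose $x$ with $\m^q=x\m^{q-1}$ by (\ref{es}). Then multiplication by $x$ maps $\m^i/\m^{i+1}$ onto $\m^{i+1}/\m^{i+2}$ for all $i\geq q-1$. Dually, it maps $F_{i+1}/F_i$ injectively into $F_i/F_{i-1}$. So we can choose integers $\ell_1\geq\cdots\geq\ell_{h_q}\geq q$ and elements $\varphi_\alpha\in F_{\ell_\alpha}$ such that, for each $i\geq q$, the elements $x^{\ell_\alpha-i}\varphi_\alpha$ with $\ell_\alpha\geq i$ give a basis of $F_i/F_{i-1}$. In particular, $\omega/F_{q-1}$ is generated by $h_q$ elements.

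If $h_3\leq2$, then $q=3$, and Lemma~\ref{twogen} applies with $F=F_2$. Otherwise $h_2\geq3$ by (\ref{es}), and so
\begin{equation}\label{head}
\dim F_{q-1}\geq1+2+3+4(q-3)=4q-6.
\end{equation}
Then $D\geq2(q-1)$, so $F_{q-1}\cdot F_{q-1}=0$. If $h_q\leq2$, we apply Lemma~\ref{twogen} with $F=F_{q-1}$. If $h_q=3$ and $2\ell_3\leq D$, we apply it with $F=F_{\ell_3}$.

There remains the case where $h_q=3$ and $2\ell_3>D$. Counting dimensions and using (\ref{head}), we have
\[
\ell_1+\ell_2+\ell_3=n-\dim F_{q-1}+3(q-1)\leq n-q+3\leq n.
\]
Since $\ell_2+\ell_3\geq D+1$ and $2D\geq n+1$, it follows that $\ell_1+(q-1)\leq n+1-D\leq D$. As $\omega=F_{\ell_1}$, we conclude from (\ref{degree}) that $F_{q-1}\cdot\omega=0$. Hence $Q$ is spanned by the elements $(x^k\varphi_\alpha)\cdot\varphi_\beta$ with $1\leq\alpha\leq\beta\leq3$ and $k\geq0$.

For each of these six pairs, we have $4\leq D<\ell_\alpha+\ell_\beta$, so we may write $D=i+j$ with $2\leq i\leq\ell_\alpha$ and $2\leq j\leq\ell_\beta$. If $k\geq\ell_\alpha+\ell_\beta-D$, then (\ref{symmetric}) lets us distribute the powers of $x$ so that $(x^k\varphi_\alpha)\cdot\varphi_\beta\in F_i\cdot F_j=0$. Therefore
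\[
\dim Q\leq\sum_{\alpha\leq\beta}(\ell_\alpha+\ell_\beta-D)=4(\ell_1+\ell_2+\ell_3)-6D\leq4n-3(n+1)<n,
\]
which completes the proof.
\end{proofof}

\subsection{Specializations of \'etale algebras}

\begin{proofof}{Theorem \ref{flat}}
The finitely presented module $G(A/B)$ has generic rank $n!$, so its fibers have dimension at least $n!$, and it is locally free exactly when they all have dimension $n!$. We have already noted that $(*)$ implies equality. Suppose, conversely, that equality holds over $K$.

Both the equality and the condition $(*)$ depend only on the kernel $\mathfrak p$ of $B\to K$. After localizing, we may assume that $A$ is free. After passing to the subring generated by the structure constants, we may assume that $B$ is Noetherian. If $\mathfrak p=0$, there is nothing to prove. Otherwise, there is an injective local homomorphism from $B_{\mathfrak p}$ to a complete discrete valuation ring with algebraically closed residue field. So we may assume that $B=\O$ is such a ring, with residue field $K$.

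By Hensel's lemma, $A$ is then a product of local $\O$-algebras, each free and generically \'etale. Every factor on the right side of (\ref{product}) is at least $1$, so every factor equals $1$. We are thus reduced to the case where $A\otimes K$ is local. The $\O$-module $G(A/\O)$ is free, since its generic and special fibers have the same dimension. Hence
\[
A\otimes_\O A\to G(A/\O)
\]
is a map of free modules. Its generic rank is $n(n-1)$ if $n\geq2$, by the computation at the start of this section. So its reduction over $K$ has a kernel of dimension at least $n$. By Theorem~\ref{twofactors}, either $A\otimes K$ is monogenic or $n\leq3$. Since algebras of dimension at most $2$ are monogenic, $(*)$ holds.
\end{proofof}

\begin{proofof}{Corollary \ref{orders}}
The group $G(A/\Z)$ has rank $n!$, so it has $p$-torsion exactly when its reduction modulo $p$ has dimension greater than $n!$. A local factor of $A/pA$ is an algebra over its residue field. Over $\bar{\mathbb F}_p$, it therefore splits into local algebras having the same length and the same embedding dimension as itself. Now apply Theorem~\ref{flat}.
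\end{proofof}

\section{The minimal rank of $S_n$-closures}\label{lowersec}

We turn to Theorem~\ref{lower}. Throughout this section, $K$ is algebraically closed. For a local algebra $(A,\m)$ of dimension $b$, let $\Gamma\subset A^{\otimes n}$ be the span of the $u^{\otimes n}$ with $u\in1+\m$. This is a local subalgebra, and its maximal ideal is spanned by the $u^{\otimes n}-1$. By Section~\ref{localsec} and Nakayama's lemma,
\begin{equation}\label{nakayama}
\dim_KW_n(A)=\mbox{the minimal number of generators of }A^{\otimes n}\mbox{ as a }\Gamma\mbox{-module}.
\end{equation}
Since $\Gamma$ consists of symmetric tensors, we have $\dim\Gamma\leq\binom{n+b-1}n$.

\medskip
\begin{proofof}{Theorem \ref{lower}(a)}
By (\ref{product}), we may assume that $A$ is local. Then (\ref{nakayama}) gives
\[
\dim_KG(A/K)\geq\frac{n^n}{\binom{2n-1}n}=n!\,\prod_{i=0}^{n-1}\Bigl(1+\frac in\Bigr)^{-1}\geq n!\,\exp\Bigl(-n\int_0^1\log(1+x)\,dx\Bigr)=n!\,\Bigl(\frac e4\Bigr)^n.
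\]
\end{proofof}

To do better, we observe that the socle acts almost trivially on most tensors.

\begin{lemma}\label{socle}
Let $A$ be a local algebra of dimension $b$, where $2\leq b\leq n$, whose socle has dimension $\tau$. Put $k=\lceil3n/\log b\rceil$. Then
\[
\dim_KW_n(A)\;\geq\;\frac{b^n}{2\binom{n+k}k\binom{n+b-\tau-1}n}.
\]
\end{lemma}

\begin{proof}
Choose a basis of $A$ consisting of $1$ and a basis of $\m$ that contains a basis of the socle. The tensor products of basis elements, which we call words, form a basis of $A^{\otimes n}$. By (\ref{nakayama}), some $\dim W_n(A)$ of these words $v$ generate $A^{\otimes n}$ over $\Gamma$. So the dimensions of the corresponding spaces $\Gamma v$ add up to at least $b^n$.

There are at most $2^nb^{n-k}\leq2^ne^{-3n}b^n$ words in which $1$ occurs more than $k$ times. For each of them, $\dim\Gamma v\leq\binom{2n-1}n\leq4^n/2$. Since $8<e^3$, such words contribute at most $b^n/2$ in all.

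Now let $v$ be a word in which $1$ occurs at most $k$ times. The symmetric tensors are spanned by the sums of $S_n$-orbits of words. An orbit sum containing more than $k$ letters from the socle kills $v$, because in each of its terms one of these letters meets a letter of $v$ lying in $\m$. To specify one of the other orbits, we choose a multiset of at most $k$ letters from the socle, and then a multiset of prescribed size, at most $n$, from the remaining $b-\tau$ letters. Hence $\dim\Gamma v\leq\binom{n+k}k\binom{n+b-\tau-1}n$, and the lemma follows.
\end{proof}

\begin{proofof}{Theorem \ref{lower}(b)}
If $b\geq n/3$, then $k=O(n/\log n)$, and so $\binom{n+k}k=e^{o(n)}$ uniformly in $b$. Also, $n^n=n!\,e^{n-o(n)}$. Suppose that $d=\dim\m/\m^2\geq2n/5$. Applying Lemma~\ref{socle} to $A/\m^2$, for which $b=d+1$ and $\tau=d$, gives
\begin{equation}\label{embdim}
\dim_KG(A/K)\geq\dim_KW_n(A/\m^2)\geq n!\,(ed/n)^n\,e^{-o(n)}.
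\end{equation}
Suppose instead that the socle of $A$ has dimension $\tau\geq n/2$. We apply the lemma to $A$ itself. The binomial theorem gives $\binom{n+a}n\leq(3/2)^n3^a$ for all $a\geq0$, and so
\[
\dim_KG(A/K)\geq n!\,\bigl(2e/(3\sqrt3)\bigr)^n\,e^{-o(n)}.
\]
Both $2e/5$ and $2e/(3\sqrt3)$ exceed $1.04$. Finally, if $\m^3=0$, then $\m^2$ lies in the socle, so $d+\tau\geq n-1$. One of the two hypotheses then holds as soon as $n\geq10$.
\end{proofof}

For part (c), we need to know that algebras with few generators have few moduli. Estimates of this kind appear in \cite{Poonen} and, with the same error term, in \cite{BM}. We include a short proof of the one we use.

\begin{lemma}\label{moduli}
The locus in $\mathfrak B_{n,K}$ of algebras whose local factors have dimensions $n_1,\ldots,n_k$ and embedding dimensions $d_1,\ldots,d_k$ has dimension at most $\sum\frac12d_i^2(n_i-d_i)+O(n^{5/2})$.
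\end{lemma}

\begin{proof}
Write a local factor as $K[[x_1,\ldots,x_{d_i}]]/I$, where $I\subset(x_1,\ldots,x_{d_i})^2$. Order the monomials by degree and then lexicographically, and call a monomial {\it standard} if it is not the least monomial of an element of $I$. The standard monomials form a basis of the factor, and $h_j$ of them have degree $j$. Each nonstandard monomial that is minimal under divisibility is congruent modulo $I$ to a combination of the $n_i-d_i-1$ standard monomials of degree at least $2$. These relations generate $I$.

There are at most $d_i(d_i+1)/2$ minimal nonstandard monomials of degree $2$. Write those of degree $j+1\geq3$ as weakly increasing $(j+1)$-tuples of indices. Deleting any one coordinate gives a standard monomial of degree $j$. By the Loomis--Whitney inequality \cite{LW}, there are therefore at most $h_j^{(j+1)/j}\leq h_j^{3/2}$ of them. So the relations have at most $\frac12d_i^2(n_i-d_i)+O(n_i^{5/2})$ coefficients in all.

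Now fix the set of standard monomials for each factor, for which there are finitely many choices. The algebras whose given basis consists of these monomials form a constructible subset of $\mathfrak B_{n,K}$. The coefficients above are among their structure constants, and determine all the others. Allowing a change of basis adds at most $n^2$ to the dimension.
\end{proof}

\begin{proofof}{Theorem \ref{lower}(c)}
Suppose that one of the finitely many loci in Lemma~\ref{moduli} has dimension greater than $n^3/15$, where $n$ is large. It suffices to show that $\dim G(A/K)>n!$ everywhere on it. Let $n_1$ be the largest of the $n_i$. We have $\frac12d_i^2(n_i-d_i)\leq\frac2{27}n_i^3$ and $\sum n_i^3\leq n_1^2n$, so $n_1^2\geq(0.9-o(1))n^2$, and thus $n_1>0.94n$. The other factors contribute at most $\frac2{27}(0.06n)^3$ to the bound of the lemma. Hence $\frac12d_1^2(n-d_1)>n^3/16$, which forces $d_1>n/2$. Apply (\ref{embdim}) to the first factor and part (a) to the others. Then (\ref{product}) gives
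\[
\frac{\dim_KG(A/K)}{n!}\geq\Bigl(\frac e2\Bigr)^{0.94n}\Bigl(\frac e4\Bigr)^{0.06n}e^{-o(n)}>1.
\]
\end{proofof}

\section{Ranks $n\leq10$}

The first algebras that are not specializations of \'etale algebras have Hilbert function $(1,4,3)$. For these and the next two families, the forms of Proposition~\ref{family} are already sufficient.

\begin{proposition}\label{three}
Let $A$ be a local algebra over an algebraically closed field $K$, with Hilbert function $(1,d,3)$, where $d\in\{4,5,6\}$. Then $\dim_KG(A/K)>n!$, where $n=d+4$.
\end{proposition}

\begin{proof}
In Proposition~\ref{family}, we count only those tableaux in which at most one entry exceeds $d$. Such an entry occupies a corner, and has three possible values. So if $\mu_1>\mu_2$, then $\kappa_\mu$ is at least
\[
\kappa'_\mu=s_{\mu^-}(d)+3\sum_\nu s_\nu(d),
\]
where $\nu$ runs over the shapes obtained by removing one box from $\mu^-$. If $\mu_1=\mu_2$, we put $\kappa'_\mu=\kappa_\mu=s_{\mu^-}(d)$. The hook and hook-content formulas give the following values.
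\[
\begin{array}{|c|l|r|l|r|}\hline
n&\mu&f^\mu&\kappa'_\mu&f^\mu\kappa'_\mu\\\hline
8&(5,2,1)&64&20+3(10+6)&4352\\
&(4,3,1)&70&45+3(20+20)&11550\\
&(4,2,2)&56&20+3\cdot20&4480\\
&(4,2,1,1)&90&15+3(20+4)&7830\\
&(3,3,2)&42&60&2520\\
&(3,2,2,1)&70&20+3(20+15)&8750\\
&(3,2,1,1,1)&64&4+3(15+1)&3328\\\hline
9&(5,3,1)&162&105+3(35+40)&53460\\
&(4,3,2)&168&175+3(105+50)&107520\\
&(4,3,1,1)&216&126+3(105+45)&124416\\
&(4,2,2,1)&216&75+3(50+45)&77760\\\hline
10&(5,3,1,1)&567&336+3(210+105)&726327\\
&(4,3,2,1)&768&896+3(420+336+210)&2913792\\\hline
\end{array}
\]
The three totals are $42810$, $363156$, and $3640119$. They exceed $8!=40320$, $9!=362880$, and $10!=3628800$, respectively.
\end{proof}

\begin{proofof}{Theorem \ref{small}}
We may assume that $K$ is algebraically closed. If $A$ lies in the closure of the \'etale locus of $\mathfrak B_{n,K}$, then Theorem~\ref{flat} applies. Otherwise, we use the classification of the components of Hilbert schemes of points, due to Cartwright, Erman, Velasco, and Viray \cite{CEVV} for $n\leq8$ and ${\rm char}\,K\neq2,3$, and to Ga\l\k{a}zka, Keneshlou, and \v{S}ivic \cite{GKS} for $n=9,10$ and ${\rm char}\,K=0$. In these ranges, it says that the general member of any other component is a product of copies of $K$ and one local algebra with Hilbert function $(1,4,3)$, $(1,5,3)$, or $(1,6,3)$. By Proposition~\ref{three} and (\ref{product}), the $S_n$-closure of such an algebra has dimension greater than $n!$. By upper semi-continuity, the same is true of $A$. In particular, $A$ does not satisfy $(*)$ in this case.
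\end{proofof}

\section{Open questions}

The main problem we leave open is \cite[Question~3]{BS} in full. Theorems~\ref{flat}, \ref{lower}, and~\ref{small} suggest a sharper form of it.

\begin{question}{\em
Is $\dim_KG(A/K)>n!$ for every algebra $A$ of dimension $n$ that does not satisfy $(*)$?}
\end{question}

By Theorem~\ref{flat}, semi-continuity, and (\ref{product}), it is enough to treat local algebras of dimension $n>1$ all of whose deformations are local. Note also that, by (\ref{product}), the powers of a single algebra with $\dim G(A/K)<n!$ would fall short by an exponential factor. So the inequality $\dim G(A/K)\geq n!$ would follow if the factor $(e/4)^n$ in Theorem~\ref{lower}(a) could be replaced by $e^{-o(n)}$.

Our proof of Theorem~\ref{flat} detects the excess over $n!$ using only two tensor factors, and so says little about its size.

\begin{question}{\em
Is there a constant $c>1$ such that $\dim_KG(A/K)\geq c\cdot n!$ for every specialization $A$ of an \'etale algebra that does not satisfy $(*)$?}
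\end{question}

\begin{thebibliography}{99}

\bibitem{ABW} K.~Akin, D.~Buchsbaum, and J.~Weyman, Schur functors and Schur complexes, {\it Adv. Math.} {\bf 44} (1982), 207--278.

\bibitem{BDJ} J.~Baik, P.~Deift, and K.~Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, {\it J. Amer. Math. Soc.} {\bf 12} (1999), 1119--1178.

\bibitem{BS} M.~Bhargava and M.~Satriano, On a notion of ``Galois closure'' for extensions of rings, {\it J. Eur. Math. Soc.} {\bf 16} (2014), 1881--1913.

\bibitem{Biesel} O.~Biesel, Galois closure data for extensions of rings, {\it Transform. Groups} {\bf 23} (2018), 41--69.

\bibitem{BM} S.~R.~Blackburn and K.~R.~McLean, The enumeration of finite rings, arXiv:2107.13215.

\bibitem{CEVV} D.~Cartwright, D.~Erman, M.~Velasco, and B.~Viray, Hilbert schemes of 8 points, {\it Algebra Number Theory} {\bf 3} (2009), 763--795.

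\bibitem{DEP} C.~De Concini, D.~Eisenbud, and C.~Procesi, Young diagrams and determinantal varieties, {\it Invent. Math.} {\bf 56} (1980), 129--165.

\bibitem{Donkin} S.~Donkin, Greene's theorem and ideals of the group algebra of a symmetric group, arXiv:2412.01627.

\bibitem{DRS} P.~Doubilet, G.-C.~Rota, and J.~Stein, On the foundations of combinatorial theory IX, {\it Stud. Appl. Math.} {\bf 53} (1974), 185--216.

\bibitem{ES} P.~Eakin and A.~Sathaye, Prestable ideals, {\it J. Algebra} {\bf 41} (1976), 439--454.

\bibitem{Ercan} E.~Ercan, Counterexamples to Haiman's conjectures in every dimension greater than two, arXiv:2611.41207.

\bibitem{FL} B.~Feigin and S.~Loktev, Multi-dimensional Weyl modules and symmetric functions, {\it Comm. Math. Phys.} {\bf 251} (2004), 427--445.

\bibitem{Ferrand} D.~Ferrand, Un foncteur norme, {\it Bull. Soc. Math. France} {\bf 126} (1998), 1--49.

\bibitem{GKS} M.~Ga\l\k{a}zka, H.~Keneshlou, and K.~\v{S}ivic, Components of Hilbert schemes of low degree and smoothable algebras, arXiv:2512.09428.

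\bibitem{GH} A.~Garsia and M.~Haiman, A graded representation model for Macdonald's polynomials, {\it Proc. Nat. Acad. Sci. USA} {\bf 90} (1993), 3607--3610.

\bibitem{Gioia} A.~Gioia, The Galois closure for rings and some related constructions, arXiv:1502.01210.

\bibitem{GJ} J.~Graver and W.~Jurkat, The module structure of integral designs, {\it J. Combin. Theory Ser. A} {\bf 15} (1973), 75--90.

\bibitem{Grinberg} D.~Grinberg, Rook sums in the symmetric group algebra, arXiv:2507.22386.

\bibitem{LS} B.~Logan and L.~Shepp, A variational problem for random Young tableaux, {\it Adv. Math.} {\bf 26} (1977), 206--222.

\bibitem{LW} L.~Loomis and H.~Whitney, An inequality related to the isoperimetric inequality, {\it Bull. Amer. Math. Soc.} {\bf 55} (1949), 961--962.

\bibitem{LMR} M.~L\"owe, F.~Merkl, and S.~Rolles, Moderate deviations for longest increasing subsequences: the lower tail, {\it J. Theoret. Probab.} {\bf 15} (2002), 1031--1047.

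\bibitem{Poonen} B.~Poonen, The moduli space of commutative algebras of finite rank, {\it J. Eur. Math. Soc.} {\bf 10} (2008), 817--836.

\bibitem{RSS} K.~N.~Raghavan, P.~Samuel, and K.~V.~Subrahmanyam, RSK bases and Kazhdan--Lusztig cells, {\it Ann. Inst. Fourier} {\bf 62} (2012), 525--569.

\bibitem{SS} M.~Satriano and A.~Staal, Galois closures and elementary components of Hilbert schemes of points, {\it Selecta Math.} {\bf 30} (2024), article 28.

\bibitem{Stanley} R.~Stanley, {\it Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\bibitem{VK} A.~Vershik and S.~Kerov, Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux, {\it Soviet Math. Dokl.} {\bf 18} (1977), 527--531.

\bibitem{Wilson} R.~Wilson, A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets, {\it European J. Combin.} {\bf 11} (1990), 609--615.

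\end{thebibliography}

\end{document}
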